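\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Absorption via Prefix Trees:\\ A Simpler Proof of the Existence Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash proved in 2014 that combinatorial designs exist whenever the divisibility conditions hold and the number of points is large. The shortest proofs so far, by Delcourt and Postle and by Keevash, have as their main task the construction of a sparse omni-absorber. We write one down explicitly, using prefix trees, and place it in the host hypergraph by a single random greedy embedding. This gives a short proof of the Existence Conjecture for every $\lambda$ that assumes only a standard concentration inequality. It also gives a strengthening of the Refined Omni-Absorber Theorem of Delcourt and Postle.
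\end{abstract}

\section{Introduction}

\subsection{The Existence Conjecture}

A \emph{design} with parameters $(n,q,r,\lambda)$ is a family of distinct $q$-subsets of an $n$-set that covers each $r$-subset exactly $\lambda$ times. When $\lambda=1$ it is called a \emph{Steiner system}. Counting the members through a fixed $i$-set gives a divisibility condition for each $i<r$. A conjecture from the nineteenth century says that for large $n$ there is no other obstruction.

\begin{conj}[Existence Conjecture]\label{conj:Existence}
Fix integers $q>r\ge2$ and $\lambda\ge1$. A design with parameters $(n,q,r,\lambda)$ exists for every sufficiently large $n$ such that $\binom{q-i}{r-i}$ divides $\lambda\binom{n-i}{r-i}$ for each $0\le i<r$.
\end{conj}

Kirkman~\cite{Ki} settled the case of Steiner triple systems, and Wilson~\cite{W} the case $r=2$. R\"odl~\cite{R} obtained approximate designs for all parameters with his nibble method. The exact problem was solved in 2014.

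\begin{thm}[Keevash~\cite{K14}]\label{thm:Existence}
The Existence Conjecture holds.
\end{thm}

Further proofs were found by Glock, K\"uhn, Lo and Osthus~\cite{GKLO} and by Delcourt and Postle~\cite{DP}. The latter takes the existence of absorbers as an input, and Delcourt, Kelly and Postle~\cite{DKP} later gave a short proof of that input. The simplest complete proof that we know of is a second one by Keevash~\cite{K24}, which follows the framework of~\cite{DP} and is written for $\lambda=1$.

We keep this framework and replace its hardest part by a short explicit construction. The result is a proof of Theorem~\ref{thm:Existence} for all $\lambda$ in which everything is proved from scratch except one concentration inequality.

\subsection{Refined Omni-Absorbers}

The framework rests on the following notion from~\cite{DP}. Here a \emph{clique} is a copy of the complete $r$-graph $K_q^r$; the remaining terminology is in Section~\ref{ss:Notation}.

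\begin{definition}[Refined Omni-Absorber]
Let $X$ and $A$ be edge-disjoint $r$-graphs, and let $\cH$ be a family of cliques of $X\cup A$, each having at most one edge in $X$. We call $A$ an \emph{omni-absorber} for $X$ with \emph{decomposition family} $\cH$ if, for every divisible $L\subseteq X$, some members of $\cH$ form a decomposition of $A\cup L$. It is \emph{$C$-refined} if no edge lies in more than $C$ members of $\cH$.
\end{definition}

\begin{thm}[Refined Omni-Absorber Theorem]\label{thm:Omni}
Given integers $q>r\ge1$ and a real $\eta>0$, there are $C\ge1$ and $\varepsilon>0$ with the following property. Let $G$ be an $n$-vertex $r$-graph with $\delta(G)\ge(1-\varepsilon)n$, and let $X\subseteq G$ satisfy $\Delta(X)\le n/C$. Then $X$ has a $C$-refined omni-absorber $A\subseteq G$ with
\[
\Delta(A)\le C\max\{\Delta(X),n^{\eta}\}\qquad\text{and}\qquad e(A)\le C\,e(X).
\]
\end{thm}

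Delcourt and Postle proved this with $n^{1-1/r}\log n$ in place of $n^\eta$ and without the bound on $e(A)$. Their version follows by taking $\eta=1/2$ when $r\ge2$. When $r=1$ it follows from the bound on $e(A)$, since then $\Delta$ is the number of edges.

\subsection{Generating Families}

Our main new step concerns the integral relaxation of this problem. We identify an $r$-graph with its indicator vector and write $K(Q)$ for the clique on a $q$-set $Q$.

\begin{definition}[Generating Family]
A family $\cQ$ of $q$-sets \emph{generates} an $r$-graph $X$ if every divisible $L\subseteq X$ is an integer combination of the cliques $K(Q)$ with $Q\in\cQ$.
\end{definition}

This is essentially what Keevash~\cite{K24} calls an integral absorber. We allow $\cQ$ to use any number of auxiliary vertices, provided that each is used only a little.

\begin{thm}[Generation Theorem]\label{thm:Generate}
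Given integers $q>r\ge1$ and $s\ge1$, there is a $C$ with the following property. Every $r$-graph $X$ on an $n$-set $V$ is generated by a family $\cQ$ of $q$-subsets of $V\cup Z$, where $Z$ is a set of new vertices, such that
\begin{enumerate}
\item[(1)] $d_\cQ(J)\le C\,d_X(J)$ for every $J\subseteq V$, and
\item[(2)] every vertex of $Z$ lies in at most $Cn^{r/s}$ members of $\cQ$.
\end{enumerate}
\end{thm}

\subsection{Prefix Trees vs Earlier Constructions}

In~\cite{DP} the omni-absorber is built along a vortex of logarithmic length. Each level requires an edge sparsification, $r$ rounds of refining down and multiplicity reductions, all inside an induction on the uniformity. In~\cite{K24} the integral absorber comes from a separate probabilistic argument based on~\cite{KSS}. It is turned into an omni-absorber by local decoding, splitting and two rounds of elimination, each carried out by a random greedy algorithm, and the density grows by a polynomial factor.

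Here the generating family has a direct definition, and it is verified by deleting the leaves of a tree one at a time. There is no vortex and no sparsification. The whole omni-absorber is built deterministically on auxiliary vertices, where disjointness is automatic, and it is embedded only once. Each edge of $X$ accounts for a bounded part of it, which is why only a constant factor is lost.

The closest precedents that we know for Theorem~\ref{thm:Generate} are the edge sparsification in~\cite{DP} and a sparse integral decomposition for $q=r+1$ by Cui, Feng, Liu, Xu, Yu and Zhao~\cite{C+}. Both attach auxiliary points to the pattern in which an edge meets a vertex partition. The other parts of our proof are streamlined forms of known arguments, and we give their sources where they occur.

\subsection{Outline of Paper}

Section~\ref{s:Overview} states four further lemmas and explains how they fit together. Theorem~\ref{thm:Generate} is proved in Section~\ref{s:Generate}. Section~\ref{s:Convert} turns a generating family into an omni-absorber, and Section~\ref{s:Embed} embeds it, proving Theorem~\ref{thm:Omni}. We deduce Theorem~\ref{thm:Existence} in Section~\ref{s:Existence} and close with some remarks in Section~\ref{s:Conclusion}.

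\subsection{Notation and Standard Tools}\label{ss:Notation}

Throughout, $q>r\ge1$ are fixed and $k:=\binom qr$. Constants in $O(\cdot)$ depend only on fixed parameters, never on $n$ or $X$. We identify hypergraphs with their edge sets, and parallel edges of a multigraph are distinct objects. For a family $G$ of sets, $d_G(S)$ is the number of members containing $S$; thus $d_G(\emptyset)=e(G)$. For an $r$-graph, $\Delta(G)$ and $\delta(G)$ are the maximum and minimum of $d_G(S)$ over $(r-1)$-sets of vertices. A vertex set is \emph{independent} if it contains no edge.

A \emph{packing} of $G$ is a set of edge-disjoint cliques of $G$, and its \emph{leave} is the set of uncovered edges. A \emph{decomposition} is a packing with empty leave. We call $G$ \emph{divisible} if $\binom{q-|S|}{r-|S|}$ divides $d_G(S)$ whenever $|S|\le r$. A vertex is \emph{new} if it has not appeared earlier in the construction. An \emph{anti-edge} on an $r$-set $f$ is the $r$-graph $K(Q)\setminus\{f\}$, where $Q$ consists of $f$ and $q-r$ new vertices.

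We use the following bounded differences inequality, which includes the Chernoff bound that we need.

\begin{thm}[{see Warnke~\cite[Corollary 6 of the arXiv version]{Wa}}]\label{thm:Conc}
Let $Y$ be a function of independent $\{0,1\}$-valued variables with means $p_i$. Suppose that changing the $i$th variable changes $Y$ by at most $c_i\le c$. Then for $t>0$,
\[
\mathbb P\big[|Y-\mathbb EY|\ge t\big]\le2\exp\Big(-\frac{t^2}{2\sum_ip_ic_i^2+2ct/3}\Big).
\]
\end{thm}

We also use a union bound in the style of Erd\H{o}s and Tetali~\cite{ET}.

\begin{proposition}\label{prop:Union}
Consider finitely many events, with nonnegative weights of sum at most $\mu$, some pairs of which are declared \emph{separate}. Suppose that any pairwise separate events occur together with probability at most the product of their weights. Then for $t>0$, the probability that $6\mu+t$ or more pairwise separate events occur is at most $2^{-t}$.
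\end{proposition}
\begin{proof}
With $\ell:=\lceil6\mu+t\rceil$, the probability is at most $\mu^\ell/\ell!\le(3\mu/\ell)^\ell\le2^{-t}$.
\end{proof}

\section{Proof Overview}\label{s:Overview}

As in~\cite{DP}, an almost complete $r$-graph $G$ is decomposed in four steps.
\begin{enumerate}
\item[(1)] \textbf{Reserve} a random subgraph $X$, which for us has small constant density.
\item[(2)] \textbf{Set aside an omni-absorber} $A$ for $X$.
\item[(3)] \textbf{Pack} $G\setminus(X\cup A)$ so that the leave is much sparser than $X$.
\item[(4)] \textbf{Cover} the leave using edges of $X$, and absorb the rest of $X$ into $A$.
\end{enumerate}

\subsection{Building Omni-Absorbers}

Step (2) combines Theorem~\ref{thm:Generate} with two lemmas. The first passes from integer combinations to true decompositions.

\begin{lem}[Conversion Lemma]\label{lem:Convert}
There is a $c=c(q,r)$ with the following property. Let $X$ be an $r$-graph on a set $W$, generated by a family $\cQ$ of $q$-subsets of $W$. Then $X$ has a $c$-refined omni-absorber $A$ on a superset of $W$ such that
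\begin{enumerate}
\item[(1)] $W$ is independent in $A$, and every vertex outside $W$ lies in at most $c$ edges of $A$, and
\item[(2)] $d_A(J)\le c\,(d_X(J)+d_\cQ(J))$ for every $J\subseteq W$.
\end{enumerate}
\end{lem}

The second removes the auxiliary vertices. It will also carry out the covering in Step (4).

\begin{definition}
Let $G$ be an $r$-graph on an $n$-set $V$. We say that $G$ is \emph{$(c,\rho)$-rich} if, for any $(r-1)$-sets $S_1,\dots,S_j\subseteq V$ with $j\le c$, at least $\rho n$ vertices $v$ satisfy $S_i\cup\{v\}\in G$ for all $i$. An \emph{embedding} into $G$ of an $r$-graph $A$ on $V\cup U$ is a map $\phi\colon V\cup U\to V$ that fixes $V$ pointwise and sends the edges of $A$ to distinct edges of $G$.
\end{definition}

\begin{lem}[Embedding Lemma]\label{lem:Embed}
Given $c\ge1$ and $\rho\in(0,1]$, there is a $C$ such that the following holds for $n\ge C$, $1\le d\le n^{1/3}$ and $d\log^2n\le\Delta\le n/C$. Let $G$ be a $(c,\rho)$-rich $r$-graph on an $n$-set $V$. Let $U$ be a linearly ordered set disjoint from $V$, and let $A$ be an $r$-graph on $V\cup U$ in which $V$ is independent. Suppose that
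\begin{enumerate}
\item[(1)] each $u\in U$ lies in at most $d$ edges of $A$, and is the last $U$-vertex of at most $c$ of them, and
\item[(2)] $d_A(J)\le\Delta n^{r-1-|J|}$ for every $J\subseteq V$ with $|J|\le r-1$.
\end{enumerate}
Then $A$ has an embedding $\phi$ into $G$ with $\Delta(\phi(A))\le C\Delta$. Moreover, we may forbid up to $d$ values of $\phi(u)$ for each $u\in U$.
\end{lem}

\subsection{Boosting and Nibble}

Step (3) uses two known results, which we prove in Section~\ref{s:Existence}. In their statements $G$ has $n$ vertices, $n\to\infty$, and all estimates are uniform over edges and cliques.

\begin{definition}[Even Weighting]
An \emph{even weighting} of $G$ assigns to each clique $H$ of $G$ a weight $w(H)\ge0$ so that $w(H)=O(n^{r-q})$ and $\sum_{H\ni e}w(H)=1+o(1)$ for all $e\in G$.
\end{definition}

\begin{lem}[Boost Lemma]\label{lem:Boost}
There is an $\varepsilon=\varepsilon(q,r)>0$ such that $G$ has an even weighting whenever $\delta(G)\ge(1-\varepsilon)n$.
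\end{lem}

\begin{lem}[Nibble Lemma]\label{lem:Nibble}
Fix $\gamma>0$. If $G$ has an even weighting and $n$ is large, then $G$ has a packing by cliques of positive weight whose leave $Y$ satisfies $\Delta(Y)\le\gamma n$.
\end{lem}

\section{Proof of the Generation Theorem}\label{s:Generate}

If $Z$ is a single set of $q+r$ new vertices, then the $q$-subsets of the sets $e\cup Z$ with $e\in X$ already generate $X$; see Corollary~\ref{cor:Cone}. The only defect of this cone is that its apex $Z$ is used by every edge. We shall use many apexes, each labelled by a partial description of an edge. Neighbouring labels will differ in at most $r$ letters, so that each apex meets few others.

\subsection{Exact Complexes}

Put $m:=q-r$. For $0\le j\le r$, a \emph{$j$-chain} is a finitely supported integer function $L$ on $j$-sets. Let $d_L(S):=\sum_{e\supseteq S}L(e)$, and call $L$ \emph{divisible} if $\binom{m+j-|S|}{m}$ divides $d_L(S)$ whenever $|S|\le j$. For $j=r$ this is the earlier definition. If $|Q|=m+j$, then the indicator $K^j(Q)$ of the $j$-subsets of $Q$ is divisible. The \emph{link} of $S$ in $L$ is the $(j-|S|)$-chain $f\mapsto L(S\cup f)$, supported on sets $f$ disjoint from $S$. Links of divisible chains are divisible, directly from the definition.

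A \emph{complex} is a nonempty finite family of sets, called \emph{faces}, that is closed under taking subsets.

\begin{definition}[Exact Complex]
A complex $\cK$ is \emph{$j$-exact} if every divisible $j$-chain supported on $\cK$ is an integer combination of chains $K^j(Q)$ with $Q\in\cK$ and $|Q|=m+j$. It is \emph{exact} if it is $j$-exact for all $0\le j\le r$.
\end{definition}

The next lemma isolates the familiar device of clearing links from the largest set downwards, which appears for example in~\cite{GKLO,DP}. Our use of it is modelled on the recursive definition of a non-evasive complex~\cite{KaSS}.

\begin{lem}[Peeling Lemma]\label{lem:Peel}
Let $\cK$ be a complex and $U$ a set of vertices. For each face $S\subseteq U$, including $S=\emptyset$, let
\[
\cK_S:=\{F: F\cap U=\emptyset,\ F\cup S\in\cK\}.
\]
If $\cK_S$ is $(j-|S|)$-exact for all such $S$ with $|S|\le j$, then $\cK$ is $j$-exact. In particular, if every $\cK_S$ is exact, then so is $\cK$.
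\end{lem}
\begin{proof}
Let $L$ be a divisible $j$-chain supported on $\cK$. We take the faces $S\subseteq U$ with $|S|\le j$ in order of non-increasing size, and make $L$ vanish on the sets $e$ with $e\cap U=S$.

When we reach $S$, all larger faces have been dealt with, so the link of $S$ in $L$ is supported on $\cK_S$. Being divisible, it equals $\sum a_QK^{j-|S|}(Q)$ for some integers $a_Q$ and faces $Q\in\cK_S$. Subtract $\sum a_QK^j(S\cup Q)$ from $L$. The result is still divisible and supported on $\cK$. It vanishes where $e\cap U=S$, and all other changes occur where $e\cap U\subsetneq S$. After the last step $L=0$.
\end{proof}

The starting point is the classical theorem on integral designs. The short proof below is also given, for $q=r+1$, in~\cite[Lemma 4.2]{C+}.

\begin{lem}[Graver and Jurkat~\cite{GJ}, Wilson~\cite{W73}]\label{lem:Integral}
If $|W|\ge m+2j$, then the complex of all subsets of $W$ is $j$-exact. In particular, it is exact if $|W|\ge q+r$.
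\end{lem}
\begin{proof}
By induction on $|W|$ and Lemma~\ref{lem:Peel} with $|U|=1$, we may assume that $|W|=m+2j$. Suppose that $L=\sum a_QK^j(Q)$ with real coefficients, where $Q$ ranges over the $(m+j)$-subsets of $W$. Then $d_L(S)=\binom{m+j-|S|}{m}\sum_{Q\supseteq S}a_Q$ for $|S|\le j$. As $Q$ is the only $(m+j)$-set avoiding the $j$-set $W\setminus Q$, inclusion--exclusion gives
\[
a_Q=\sum_{S\subseteq W\setminus Q}(-1)^{|S|}\,d_L(S)\Big/\binom{m+j-|S|}{m}.
\]
So the linear map $(a_Q)\mapsto L$ is injective. It is therefore bijective, since $W$ has equally many $(m+j)$-subsets and $j$-subsets. If $L$ is divisible, the formula shows that the $a_Q$ are integers.
\end{proof}

\begin{cor}[Cones are Exact]\label{cor:Cone}
Let $|Z|=q+r$. If $F\cup Z\in\cK$ for every face $F$ of a complex $\cK$, then $\cK$ is exact.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:Peel} with $U$ the set of vertices outside $Z$. Each $\cK_S$ consists of all subsets of $Z$.
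\end{proof}

\subsection{The Prefix Tree Construction}

\begin{proof}[Proof of Theorem~\ref{thm:Generate}]
We may assume that $X$ has an edge. Identify $V$ with a set of words of length $s$ over an alphabet of size $D:=\lceil n^{1/s}\rceil$. A \emph{tree} is a possibly empty set of nonempty words that is closed under taking nonempty prefixes. Its \emph{leaves} are those of its words that are not proper prefixes of any of its words. For $S\subseteq V$, let $T(S)$ be the tree of all nonempty prefixes of words in $S$. Write $\tau\preceq\sigma$ if $\tau$ is obtained from the tree $\sigma$ by deleting a possibly empty set of leaves of $\sigma$.

Let $\Sigma$ be the set of trees contained in $T(e)$ for some $e\in X$. For each $\sigma\in\Sigma$ take a set $Z_\sigma$ of $q+r$ new vertices, and let $Z$ be the union of these sets. The \emph{cell} of $\sigma$ is
\[
(\sigma\cap V)\cup W_\sigma,\qquad\text{where}\quad W_\sigma:=\bigcup_{\tau\preceq\sigma}Z_\tau.
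\]
Let $\cK$ be the complex of all subsets of cells, and let $\cQ$ be the set of its faces of size $q$.

\medskip\noindent\emph{Degrees.}
A tree in $\Sigma$ has at most $rs$ words and at most $r$ leaves, so cells have size $O(1)$. If $J\subseteq V$ lies in the cell of a tree $\sigma\subseteq T(e)$, then $J\subseteq e$. Each $T(e)$ contains at most $2^{rs}$ trees, so (1) holds. A vertex of $Z_\tau$ lies in the cell of $\sigma$ only if $\sigma$ is obtained from $\tau$ by adding at most $r$ words, each a one-letter extension of a word of $\tau$ or of the empty word. There are $O(D^r)=O(n^{r/s})$ such $\sigma$, so (2) holds.

\medskip\noindent\emph{Generation.}
Each $e\in X$ lies in the cell of $T(e)$, so it is enough to show that $\cK$ is exact. We apply Lemma~\ref{lem:Peel} with $U=V$. Fix a face $S\subseteq V$, and note that $T(S)\in\Sigma$. For a tree $R\supseteq T(S)$, let $\cK(R)$ be the complex of all subsets of the sets
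\[
W_\sigma\quad\text{with}\quad\sigma\in\Sigma,\quad T(S)\subseteq\sigma\subseteq R.
\]
Then $\cK_S=\cK(T(V))$. We prove that every $\cK(R)$ is exact, by induction on $|R|$.

If $R=T(S)$, then $\cK(R)$ consists of all subsets of $W_{T(S)}$, and Lemma~\ref{lem:Integral} applies. Otherwise let $x$ be a longest word in $R\setminus T(S)$. It is a leaf of $R$, and hence of every subtree of $R$ containing it. Apply Lemma~\ref{lem:Peel} to $\cK(R)$, now with $U:=\bigcup_{\tau\ni x}Z_\tau$. Let $P\subseteq U$ be a face.
\begin{itemize}
\item Suppose that $P=\emptyset$. If $x\in\sigma\subseteq R$, then every $\tau\preceq\sigma$ with $x\notin\tau$ satisfies $\tau\preceq\sigma-x$, so $W_\sigma\setminus U\subseteq W_{\sigma-x}$. If $x\notin\sigma$, then $W_\sigma$ avoids $U$. Hence $\cK(R)_P=\cK(R-x)$, which is exact by induction.
\item Otherwise, fix $\tau\ni x$ such that $P$ meets $Z_\tau$. Whenever $P\subseteq W_\sigma$ with $\sigma\subseteq R$, we have $\tau\preceq\sigma$. As $x$ is a leaf of $\sigma$, also $\tau-x\preceq\sigma$, and so $Z_{\tau-x}\subseteq W_\sigma\setminus U$. Thus $Z_{\tau-x}$ can be added to every face of $\cK(R)_P$, which is exact by Corollary~\ref{cor:Cone}.
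\end{itemize}
So $\cK(R)$ is exact, and the proof is complete.
\end{proof}

\section{Proof of the Conversion Lemma}\label{s:Convert}

We first solve the problem in a multigraph and then replace every edge by an anti-edge. This turns each clique into an \emph{anti-clique}: the union of $k$ anti-edges, one on each edge of a clique, each with its own new vertices. Any two anti-cliques are isomorphic, so only one gadget is needed.

\subsection{Absorbing an Anti-Clique}

The gadget is a version of those in~\cite{DKP,K24}, arranged as in Postle's survey~\cite[Section 3.1]{P}, from which we also take the passage to anti-cliques. Using monic polynomials in the next proposition saves one of the layering arguments of~\cite{DKP}.

\begin{proposition}\label{prop:Booster}
For every $q$-set $Q$ there is an $r$-graph $B$, on $Q$ and some new vertices, such that $Q$ is independent in $B$, $B$ has a decomposition, and $B\cup K(Q)$ has a decomposition whose cliques each have at most $r$ vertices in $Q$.
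\end{proposition}
\begin{proof}
Take a prime $p>q$, and let $\Omega$ be the complete $q$-partite $r$-graph with parts $\{i\}\times\mathbb F_p$ for $1\le i\le q$. A polynomial $g$ over $\mathbb F_p$ defines a clique on $\{(i,g(i)):1\le i\le q\}$. By interpolation, the polynomials of degree less than $r$ give a decomposition of $\Omega$, and so do the monic polynomials of degree $r$. Identify $K(Q)$ with the clique of the zero polynomial and put $B:=\Omega\setminus K(Q)$. The last assertion holds because a monic polynomial of degree $r$ has at most $r$ roots.
\end{proof}

\begin{lem}\label{lem:Anti}
For an anti-clique $\Lambda$ there is an $r-$graph $A$ such that $V(\Lambda)$ is independent in $A$, and both $A$ and $A\cup\Lambda$ have decompositions.
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:Booster} to a $q$-set $Q$ to get $B$. For $f\in K(Q)$, let $K(Q_f)$ be the clique containing $f$ in the decomposition of $B\cup K(Q)$, so that $Q_f\cap Q=f$. Apply the proposition to each $Q_f$ to get $B_f$. Let $K(Q'_f)$ be the clique containing $f$ in the decomposition of $B_f\cup K(Q_f)$, so that $Q'_f\cap Q_f=f$. The anti-edges $K(Q'_f)\setminus\{f\}\subseteq B_f$ form an anti-clique, which we may take to be $\Lambda$.

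Let $Y:=B\cup\bigcup_fB_f$ and $A:=Y\setminus\Lambda$. Then $A\cup\Lambda=Y$ has a decomposition, because $B$ and the $B_f$ do. Next, in the decomposition of $B\cup K(Q)$, replace each $K(Q_f)$ by the decomposition of $B_f\cup K(Q_f)$. This decomposes $Y\cup K(Q)$, and deleting the cliques $K(Q'_f)$ leaves a decomposition of $A$. Finally, $V(\Lambda)$ meets $V(B)$ in $Q$ and meets $V(B_f)$ in $Q'_f$. None of these sets contains an edge of $A$, so $V(\Lambda)$ is independent.
\end{proof}

\subsection{Constructing the Omni-Absorber}

Put $N:=q!$. Then $N$ copies of one edge form a divisible multigraph. As in~\cite{K24}, this lets us reduce coefficients modulo $N$. The rows used below to keep the construction refined are a form of the robustly matchable hypergraphs of~\cite[Section 2.1]{DP}.

\begin{proof}[Proof of Lemma~\ref{lem:Convert}]
\emph{The multigraph.} For each $Q\in\cQ$ take $N$ copies of $K(Q)$, called \emph{main cliques}, each with its own edges. For each $e\in X$ take one further copy $e^*$ of $e$. Call all these edges \emph{active}. For each $r$-set $f$, list the active copies of $f$ in any order, and insert $N-1$ \emph{spare} copies of $f$ after each of them. This list is the \emph{row} of $f$, and its length is a multiple of $N$. A \emph{bundle} is a set of $N$ entries of one row whose positions differ pairwise by less than $2N$.

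For each bundle $b$ in the row of $f$, add $q$ new vertices to $f$. By Lemma~\ref{lem:Integral}, $N\cdot f$ is an integer combination of cliques on this $(q+r)$-set; we use the same combination, up to isomorphism, for every bundle. Let $D_b$ be the sum of its negative cliques, taken as a multigraph with its own edges. Then $D_b$ has size $O(1)$, and both $D_b$ and $D_b\cup b$ have decompositions. Fix one of each.

Let $M$ be the multigraph consisting of all rows and all the $D_b$. Let $\cF$ consist of the main cliques and the cliques of the fixed decompositions. Each entry of a row lies in $O(1)$ bundles, so each edge of $M$ lies in $O(1)$ members of $\cF$.

\begin{claim}
If $L\subseteq X$ is divisible, then some members of $\cF$ decompose $M\setminus\{e^*:e\in L\}$.
\end{claim}
To see this, write $-L=\sum_{Q\in\cQ}a_QK(Q)$ with integers $a_Q$. Remove from $M$ the edges $e^*$ with $e\in L$, and remove $(a_Q\bmod N)$ of the main cliques on each $Q$. Every row loses a multiple of $N$ entries, so its remaining entries split into groups of $N$ successive ones. Only active entries were removed, and no two of these are adjacent, so each group is a bundle. Use the decomposition of $D_b\cup b$ for these bundles and the decomposition of $D_b$ for all others. Together with the removed main cliques, this proves the claim.

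\medskip\noindent\emph{The omni-absorber.}
For each edge $g\in M$ take an anti-edge $\Lambda_g$ on its vertex set. For each $F\in\cF$, the union $\Lambda_F:=\bigcup_{g\in F}\Lambda_g$ is an anti-clique. Attach to it a copy $A_F$ of the $r$-graph from Lemma~\ref{lem:Anti}, with all vertices outside $V(\Lambda_F)$ new. Put
\[
A:=\bigcup_{g\in M}\Lambda_g\ \cup\ \bigcup_{F\in\cF}A_F.
\]
Every edge of a piece $\Lambda_g$ or $A_F$ contains a vertex introduced for that piece. Hence the pieces are edge-disjoint, $A$ is simple, and $W$ is independent in $A$. Let $\cH$ consist of the cliques $\Lambda_{e^*}\cup\{e\}$ for $e\in X$, together with the cliques in fixed decompositions of $A_F$ and $A_F\cup\Lambda_F$ for $F\in\cF$. Each member of $\cH$ has at most one edge in $X$, and each edge lies in $O(1)$ members.

Given a divisible $L\subseteq X$, take the cliques $\Lambda_{e^*}\cup\{e\}$ for $e\in L$. Add the decomposition of $A_F\cup\Lambda_F$ for each $F$ supplied by the claim, and the decomposition of $A_F$ for every other $F$. This decomposes $A\cup L$.

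\medskip\noindent\emph{Degrees.}
The pieces have size $O(1)$. A vertex introduced for some $D_b$, $\Lambda_g$ or $A_F$ lies in $O(1)$ pieces, which gives (1). For (2), give each object an \emph{owner} in $\cQ\cup X$. A main clique on $Q$ and its edges are owned by $Q$, and $e^*$ is owned by $e$. A spare edge has the owner of the last active edge before it. The edges of $D_b$ and the cliques fixed for $b$ have the owner of the first entry of $b$. The pieces $\Lambda_g$ and $A_F$ have the owners of $g$ and $F$. Each owner then has $O(1)$ pieces and contains all their vertices in $W$, which gives (2).
\end{proof}

\section{Embedding Proofs}\label{s:Embed}

\subsection{Proof of the Embedding Lemma}

We use a random greedy algorithm, as in~\cite{K14,K24}. To handle vertices of unbounded degree, we split a dependent sum into well-behaved classes, as in~\cite{J}.

\begin{proof}[Proof of Lemma~\ref{lem:Embed}]
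Let $C_0:=6(1+2r/\rho)^{r-1}+r\cdot r!$, and let $C$ be large in terms of $C_0,c,\rho$. For $u\in U$, let $\Gamma(u)$ be the union of the edges containing $u$. Call two vertices \emph{close} if some $\Gamma(u)$ contains both. A vertex of $U$ is close to at most $(rd)^2$ vertices.

Regard $V$ as already placed, and place the vertices of $U$ in order. An edge of $G$ is \emph{used} if it is the image of a fully placed edge of $A$. Abort if the used edges ever have maximum degree above $C_0\Delta$. Otherwise choose the next image $\phi(u)$ uniformly among the vertices $v\in V$ such that
\begin{itemize}
\item $v$ is not forbidden for $u$ and is not the image of a placed vertex close to $u$, and
\item $\phi(S)\cup\{v\}$ is an unused edge of $G$ for each edge $S\cup\{u\}$ of $A$ whose last $U$-vertex is $u$.
\end{itemize}
The first rule keeps $\phi$ injective on every $\Gamma(u)$, so the sets $\phi(S)$ in the second rule are distinct $(r-1)$-sets. Hence the process yields the required embedding unless it aborts. The number of choices for $v$ is at least
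\[
\rho n-cC_0\Delta-(rd)^2-d\ge\rho n/2.
\]
So any $j$ given vertices of $U$ are placed at prescribed images with probability at most $(2/\rho n)^j$.

Fix an $(r-1)$-set $T\subseteq V$. A \emph{witness} for $T$ is a pair $(f,\psi)$, where $f\in A$ and $\psi\colon T\to f$ is an injection with $\psi(v)\in U\cup\{v\}$ for all $v\in T$. It \emph{occurs} if every $\psi(v)$ is placed at $v$. The number of used edges containing $T$ is at most the number of witnesses that occur. Give a witness the weight $(2/\rho n)^{|\psi(T)\cap U|}$, and call two witnesses separate if their sets $\psi(T)\cap U$ are disjoint. The hypothesis of Proposition~\ref{prop:Union} then holds. Grouping witnesses by $J=\psi(T)\cap V$, we see that their total weight is at most
\[
\sum_{J\subseteq T}d_A(J)\Big(\frac{2r}{\rho n}\Big)^{r-1-|J|}\le(1+2r/\rho)^{r-1}\Delta=:\mu.
\]
A witness is separate from all but at most $(r-1)\,r!\,d$ others. So the witnesses can be split greedily into at most $r\cdot r!\,d$ classes, each consisting of pairwise separate witnesses. Apply Proposition~\ref{prop:Union} with $t=\log^2n$ to every class and every $T$. With probability $1-O(n^r2^{-\log^2n})>0$, the number of witnesses that occur for each $T$ is at most
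\[
6\mu+r\cdot r!\,d\log^2n\le C_0\Delta.
\]
In that case the process does not abort.
\end{proof}

\subsection{Proof of the Refined Omni-Absorber Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Omni}]
We may assume that $\eta\le1/2$. If $X$ is empty, take $A$ empty. Otherwise $n\ge C$, which we choose to be large. Let $V:=V(G)$. Apply Theorem~\ref{thm:Generate} with $s:=\lceil2r/\eta\rceil$, and then Lemma~\ref{lem:Convert} with $W:=V\cup Z$. We obtain a $c$-refined omni-absorber $A'$ for $X$ with $d_{A'}(J)=O(d_X(J))$ for every $J\subseteq V$. In particular, $e(A')=O(e(X))$.

Order the vertices of $A'$ outside $V$ so that $Z$ comes first. A vertex of $Z$ lies in $O(n^{\eta/2})$ edges of $A'$. It is last in none of them, since $V\cup Z$ is independent. Every later vertex lies in at most $c$ edges. Also $d_X(J)\le\Delta(X)n^{r-1-|J|}$ for $|J|\le r-1$, and $G\setminus X$ is $(c,1/2)$-rich once $\varepsilon+1/C\le1/(2c)$. So for large $C$, Lemma~\ref{lem:Embed} applies with $d=O(n^{\eta/2})$ and with $\Delta$ a constant multiple of $\max\{\Delta(X),n^\eta\}$. It gives an embedding $\phi$ of $A'$ into $G\setminus X$ such that $A:=\phi(A')$ obeys both required bounds.

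The map $\phi$ fixes $X$ and is a bijection from the edges of $X\cup A'$ to those of $X\cup A$. It is therefore injective on the vertices of each clique: for $r\ge2$ any two of them share an edge, and for $r=1$ they are themselves distinct edges. So $\phi$ carries cliques to cliques and decompositions to decompositions, and $A$ is a $c$-refined omni-absorber for $X$.
\end{proof}

\section{Proof of the Existence Conjecture}\label{s:Existence}

\subsection{Proofs of the Boost and Nibble Lemmas}

The first proof is the argument of Glock, K\"uhn, Lo and Osthus~\cite[Lemma 6.3]{GKLO} in the case that we need.

\begin{proof}[Proof of Lemma~\ref{lem:Boost}]
The implied constants in this proof depend only on $q$ and $r$. Let $e\in G$. For large $n$, a uniformly random $q$-set or $(q+r)$-set containing $e$ contains a non-edge of $G$ with probability $O(\varepsilon)$, as one sees by adding its vertices one at a time. Give each clique of $G$ the weight $1/\binom{n-r}{q-r}$. The total weight at $e$ is then $1-a_e$ with $0\le a_e=O(\varepsilon)$.

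Let $\mathcal W_e$ be the family of $(q+r)$-sets that contain $e$ and no non-edge. For small $\varepsilon$ we have $|\mathcal W_e|\ge\frac12\binom{n-r}{q}$. For $W\in\mathcal W_e$, apply Lemma~\ref{lem:Integral} to $q!\cdot e$ and divide by $q!$. This gives real weights of size $O(1)$ on the cliques inside $W$, with total $1$ at $e$ and $0$ at every other edge. Add $a_e/|\mathcal W_e|$ times these weights, for all $e$ and all $W\in\mathcal W_e$. Now every edge has total weight exactly $1$. A clique is affected by $O(n^r)$ pairs $(e,W)$, so its weight has changed by $O(\varepsilon n^{r-q})$. For small $\varepsilon$ it is still nonnegative.
\end{proof}

The second is R\"odl's nibble~\cite{R}. See Kahn~\cite{Ka} for the fractional form, and Alon and Yuster~\cite{AY} for control of the degrees of the leave.

\begin{proof}[Proof of Lemma~\ref{lem:Nibble}]
Let $w$ be the even weighting, and fix a small $\theta>0$. In one \emph{round}, we pick each clique $H$ independently with probability $\theta w(H)$. Let $G'$ consist of the edges in no picked clique. A picked clique is \emph{bad} if it shares an edge with another picked clique. We add the picked cliques that are not bad to the packing, and we discard the edges of the bad ones.

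Two distinct edges lie together in at most $n^{q-r-1}$ cliques, of total weight $O(1/n)$. So the cliques meeting a set $F$ of $j\le k$ edges have total weight $j+o(1)$, and $\mathbb P[F\subseteq G']=\exp(-\theta j)+o(1)$. Suppose now that such $j$-sets carry weights $u(F)\ge0$ of total $O(1)$, with total $O(1/n)$ on those containing any one edge. Changing the decision on $H$ changes $\sum_{F\subseteq G'}u(F)$ by at most $c_H:=\sum_{f\in H}\sum_{F\ni f}u(F)$. We have $c_H=O(1/n)$ and $\sum_Hw(H)c_H=O(1)$. So Theorem~\ref{thm:Conc} with $t=n^{-1/4}$ shows that, with probability $1-\exp(-\Omega(\sqrt n))$,
\[
\sum_{F\subseteq G'}u(F)=\exp(-\theta j)\sum_Fu(F)+o(1).
\]
For each $e\in G$, apply this to the sets $H\setminus\{e\}$ with $H\ni e$, weighted by $w(H)$. For each $(r-1)$-set $S$, apply it to the single edges containing $S$, weighted by $1/n$. With probability $1-o(1)$ we obtain:
\begin{enumerate}
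\item[(a)] the restriction of $\exp(\theta(k-1))\,w$ to the cliques of $G'$ is an even weighting of $G'$;
\item[(b)] $\Delta(G')\le\exp(-\theta)\Delta(G)+o(n)$.
\end{enumerate}

A \emph{clash} at an $(r-1)$-set $S$ is a pair $(H,H')$ of distinct cliques that share an edge, with $S\subseteq V(H)$. It occurs if both are picked, and these probabilities sum to at most $2k\theta^2n$. Call two clashes separate if they have no clique in common. By Proposition~\ref{prop:Union}, with probability $1-o(1)$ the following holds for every $S$: a maximal family of pairwise separate clashes that occur at $S$ has at most $13k\theta^2n$ members. Let $\mathcal C$ be the set of cliques in this family. By maximality, the bad cliques through $S$ outside $\mathcal C$ are pairwise edge-disjoint, and each shares an edge with a member of $\mathcal C$. So at most $(k+1)|\mathcal C|$ bad cliques pass through $S$, and hence:
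\begin{enumerate}
\item[(c)] the discarded edges have maximum degree at most $52k^3\theta^2n$.
\end{enumerate}

Fix an outcome satisfying (a)--(c). By (a) we may repeat the round in $G'$, any fixed number of times. After $\ell:=\lceil\theta^{-1}\log(1/\theta)\rceil$ rounds, the leave has maximum degree at most $(\theta+52k^3\theta^2\ell+o(1))n$. This is at most $\gamma n$ if $\theta$ is small enough.
\end{proof}

\subsection{Completing the Proof}

We prove a minimum degree version. Write $\lambda G$ for the multigraph with $\lambda$ copies of each edge of $G$. Theorem~\ref{thm:Existence} is the case $G=K_n^r$.

\begin{thm}[Existence Conjecture, Minimum Degree Version]\label{thm:MinDegree}
Given integers $q>r\ge2$ and $\lambda\ge1$, there are $\varepsilon>0$ and $n_0$ with the following property. Let $G$ be an $r$-graph on $n\ge n_0$ vertices such that $\delta(G)\ge(1-\varepsilon)n$ and $\lambda G$ is divisible. Then some set of distinct cliques of $G$ covers every edge of $G$ exactly $\lambda$ times.
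\end{thm}
\begin{proof}
Take $C$ from Theorem~\ref{thm:Omni} with $\eta=1/2$. Choose $\varepsilon$ sufficiently small, then $\gamma$ sufficiently small in terms of $\varepsilon$ and $\lambda$, and let $n$ be large.

\medskip\noindent\emph{(1) Reserve.}
Put each edge of $G$ into $X$ independently with probability $\varepsilon$. For any $(r-1)$-sets $S_1,\dots,S_j$ with $j\le k$, at least $n/2$ vertices $v$ have all $S_i\cup\{v\}$ in $G$. Each of them has all $S_i\cup\{v\}$ in $X$ with probability at least $\varepsilon^k$, independently of the others. By Theorem~\ref{thm:Conc} and a union bound, we may fix an $X$ that is $(k,\varepsilon^k/4)$-rich and has $\Delta(X)\le2\varepsilon n$.

\medskip\noindent\emph{(2) Omni-absorber.}
By Theorem~\ref{thm:Omni}, $X$ has a $C$-refined omni-absorber $A\subseteq G$ with $\Delta(A)\le2C\varepsilon n$. Let $\cH$ be its decomposition family. Taking $L=\emptyset$ in the definition shows that $A$ is divisible.

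\medskip\noindent\emph{(3) Pack.}
Let $G_1:=G\setminus(X\cup A)$ and $G_2=\dots=G_\lambda:=G$. We choose packings $\cP_i$ of $G_i$ in turn. Lemma~\ref{lem:Boost} gives an even weighting of $G_i$. Reset to zero the weights of the cliques in $\cH\cup\cP_1\cup\dots\cup\cP_{i-1}$. Each edge lies in at most $C+\lambda$ of them, so the weighting remains even. Lemma~\ref{lem:Nibble} now gives a packing $\cP_i$ that avoids these cliques and whose leave has maximum degree at most $\gamma n$. Let $Y$ be the multigraph sum of the $\lambda$ leaves, so that $\Delta(Y)\le\lambda\gamma n$.

\medskip\noindent\emph{(4) Cover and absorb.}
Take an anti-edge on each edge $e$ of $Y$, and let $B$ be the union of these anti-edges. For the new vertices belonging to $e$, forbid the at most $\lambda q$ vertices of the cliques of $\cP_1\cup\dots\cup\cP_\lambda$ that contain $e$. Each new vertex lies in at most $k$ edges of $B$, and $d_B(J)\le k\,d_Y(J)$ for $J\subseteq V(G)$. So Lemma~\ref{lem:Embed}, with $c=k$, $\rho=\varepsilon^k/4$, $d=k+\lambda q$ and $\Delta=k\lambda\gamma n$, gives an embedding $\phi$ of $B$ into $X$.

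Each edge of $Y$ forms a clique with the image of its anti-edge. Let $\cP_0$ be the family of these cliques. They are distinct, because two disjoint sets of $k-1$ edges cannot lie in one clique when $k\ge3$. By the choice of forbidden vertices, none of them belongs to $\cP_1\cup\dots\cup\cP_\lambda$.

Put $L:=X\setminus\phi(B)$. The cliques of $\cP_0\cup\dots\cup\cP_\lambda$ sum to $\lambda G-A-L$, so $L$ is divisible. Hence $A\cup L$ is decomposed by members of $\cH$. These are not in $\cP_1\cup\dots\cup\cP_\lambda$ by Step (3), and they are not in $\cP_0$ because they avoid $\phi(B)$. Adding them gives the required set of cliques.
\end{proof}

\section{Concluding Remarks and Further Directions}\label{s:Conclusion}

We have not estimated $n_0$, for which Keevash~\cite{K24} gives an explicit bound when $\lambda=1$. Our proof of Theorem~\ref{thm:Existence} uses only $\eta=1/2$, and hence words of length $4r$.

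Longer words reduce the degrees of the auxiliary vertices but increase the constant $C$. This trade-off is the source of the term $n^\eta$ in Theorem~\ref{thm:Omni}. The bound $e(A)=O(e(X))$ needs no such term, and we do not know whether $\Delta(A)=O(\Delta(X))$ can always be achieved as well.

\end{document}
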